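\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-2}
\usepackage{hyperref}
\hypersetup{hypertexnames=false}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{\textit{#1.}}---}

\begin{document}

\title{$V_{cb}$ from Low-Scale Quark--Lepton Unification without Large Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall, Manzari and Murgui recently proposed two Pati--Salam theories in which the fermion masses determine the unification scale. One needs no scalar threshold correction but does not account for $V_{cb}$; the other predicts $V_{cb}$ but needs a loop correction adjusted to $11\%$. We find a theory with the advantages of both. We first classify all singlet--adjoint textures whose determinants fix the scale. Below $10^{11}$~GeV they reduce to one normal form and share the scale $M_X=4.6^{+1.2}_{-0.9}\times10^6$~GeV. We then solve the hierarchical ones, assuming neither real entries nor a symmetric light block. If third-family mixing comes from the down sector, the masses, the CKM data and the HfF$^+$ bound on CP violation leave a single texture, with the adjoint only in the $23$ and $32$ entries. A $U(1)$ symmetry enforces it, and it gives $|V_{cb}|=0.042\pm0.003$ with no adjusted threshold. Its $\mu\to e$ conversion rate in aluminum, $1.9\times10^{-16}$, is over thirty times that of the earlier theory of $V_{cb}$, and exceeds the projected Mu2e sensitivity throughout the $68\%$ range of $M_X$. For every hierarchical texture in the class, the rate at the central scale is at least $8\times10^{-17}$.
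\end{abstract}

\maketitle

If leptons are the fourth color~\cite{PS}, the down-quark and charged-lepton Yukawa matrices are built from the same two ingredients,
\begin{equation}
Y_d=Y^{1}+Y^{15},\qquad Y_e=Y^{1}-3Y^{15},
\label{eq:PS}
\end{equation}
supplied by $SU(4)_C$ singlet and adjoint scalars. Any pair of matrices can be written in this way. Predictions arise when the matrices are sparse and each entry has a single origin, as in the texture of Georgi and Jarlskog~\cite{GJ} and its grand-unified descendants~\cite{DHR,ADHRS}.

Hall, Manzari and Murgui (HMM)~\cite{HMM}, extending a study of bottom--tau unification by Volkas~\cite{Volkas}, have shown that Standard Model (SM) running places the Georgi--Jarlskog relations near the PeV scale. They proposed two Pati--Salam (PS) theories of all three generations, taking real entries and a symmetric light block. Their ``123 theory'' fits the masses at $4.6\times10^6$~GeV with no scalar threshold correction. Its $2$--$3$ mixing is five times too small, so $V_{cb}$ is left to the up sector. Their ``12 theory'' gives $|V_{cb}|=0.042\pm0.002$ if the up sector contributes little. However, a scalar loop must be adjusted to shift $y_\tau/y_b$ by $11\%$, and the scale, $1.5\times10^7$~GeV, is beyond the reach of Mu2e and COMET. Can the masses determine both the scale and $V_{cb}$ without such a correction? And since unrestricted quark--lepton mixing can strongly suppress the flavor-violating signals~\cite{DFP}, how far does testability extend beyond these two examples?

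In this work we address both questions by classifying the textures whose determinants fix the scale and solving the hierarchical ones. Among the solutions is a theory, not considered in Ref.~\cite{HMM}, that reproduces $V_{cb}$ through diagonalization alone. We give a renormalizable model for it, and derive a lower bound on $\mu\to e$ conversion that holds for all the hierarchical solutions.

\head{Textures that Fix the Scale}
By a \emph{texture} we mean one of the $3^9$ ways of declaring each Yukawa entry to be zero, singlet or adjoint. The nonzero entries are independent complex numbers. Following HMM we use
\begin{equation}
R_1=\frac{3y_e}{y_d},\qquad R_2=\frac{y_\mu}{3y_s},\qquad R_3=\frac{y_\tau}{y_b}.
\end{equation}
We say that a texture \emph{fixes the scale} if the tree-level product $R_1R_2R_3=|\det Y_e/\det Y_d|$ does not depend on its entries.

As shown in Appendix~\ref{app:class}, this happens precisely when all terms of the determinant contain the same number $n$ of adjoint entries. The heavy gauge bosons multiply every lepton entry, relative to its quark partner, by a common factor $1+\epsilon_g\simeq1.01$ (Appendix~\ref{app:thr}). Matching at the vector-leptoquark mass therefore requires
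\begin{equation}
R_1R_2R_3\big|_{M_X}=3^n(1+\epsilon_g)^3 .
\label{eq:quant}
\end{equation}
For $n\geq1$ there is no solution below $10^{11}$~GeV. For $n=0$, Eq.~\eqref{eq:quant} is the condition that HMM solved for their 123 texture. Their value
\begin{equation}
M_X=4.6^{+1.2}_{-0.9}\times10^6~{\rm GeV}
\label{eq:MX}
\end{equation}
thus belongs to every texture that fixes a low scale.

Apart from the excluded case $Y_e=Y_d$, every $n=0$ texture can be brought by a PS-symmetric change of basis to the form
\begin{equation}
Y_d=\begin{pmatrix}0&a&0\\a'&e&b\\0&c&d\end{pmatrix},\quad
Y_e=\begin{pmatrix}0&a&0\\a'&C_{22}e&C_{23}b\\0&C_{32}c&d\end{pmatrix},
\label{eq:normal}
\end{equation}
with $C_{ij}\in\{1,-3\}$, $e$ complex, and the other parameters real and nonnegative. This familiar pattern of zeros~\cite{ADHRS,HMM} is therefore the general one. We study its \emph{hierarchical} solutions, defined by $d>y_b/2$, and set scalar thresholds to zero until we come to an explicit model.

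\head{Solving the Textures}
We use units in which $y_b=1$ at $M_X$, and the same mass inputs as HMM~\cite{HMM,AHS}. They are listed in Appendix~\ref{app:sol}, together with the intermediate steps.

\begin{center}\textit{Masses}\end{center}

The singular values of $Y_f$ are determined by $|\det Y_f|$, by $I_1^f=\sum_i y_i^2$, and by $I_2^f=\sum_{i<j}y_i^2y_j^2$. The last two are the sums of the squared moduli of the entries and of the $2\times2$ minors. Define
\begin{equation}
\Delta_d=ed-bc,\qquad \Delta_e=C_{22}\,ed-C_{23}C_{32}\,bc,
\label{eq:Delta}
\end{equation}
and let $N$ be the sum of the squared moduli of the adjoint entries of $Y_d$. With no expansion in small angles,
\begin{align}
aa'd&=y_dy_sy_b,\qquad N=\tfrac18\,(I_1^e-I_1^d),\nonumber\\
I_1^d&=a^2+a'^2+|e|^2+b^2+c^2+d^2,\label{eq:inv}\\
I_2^d&=|\Delta_d|^2+a^2a'^2+a^2(b^2+d^2)+a'^2(c^2+d^2),\nonumber
\end{align}
and $I_2^e$ follows by substituting the lepton entries. The data give $N=0.01856$. For $a\approx a'$ they also give $|\Delta_d|=0.0190$ and $|\Delta_e|=0.0671$, for any Clebsch assignment. The product $bc$ is then obtained from
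\begin{equation}
(C_{22}-C_{23}C_{32})\,bc=\Delta_e-C_{22}\Delta_d .
\label{eq:bc}
\end{equation}

Four of the eight assignments $(C_{22},C_{23},C_{32})$ have no hierarchical solution. One of them is $(-3,1,1)$, which is why the 12 theory needs a large threshold. For the other four, the masses leave two parameters undetermined: the ratio $a/a'$ and the phase $\phi=\arg(\Delta_d/\Delta_e)$.

\begin{center}\textit{The phase}\end{center}

Since $M_X$ is known, $\phi$ is already constrained by experiment. The vector leptoquark couples through
\begin{equation}
\frac{g_4}{\sqrt2}X_\mu\,\bar q\gamma^\mu\big(V^L_{q\ell}P_L+V^R_{q\ell}P_R\big)\ell+{\rm h.c.},
\end{equation}
and generates a CP-odd electron--nucleon interaction proportional to ${\rm Im}\,\Pi_{de}$, where $\Pi_{q\ell}=V^L_{q\ell}V^{R*}_{q\ell}$. HMM translate the HfF$^+$ measurement~\cite{Roussy} into the general constraint $M_X\gtrsim3\times10^7\,{\rm GeV}\,(g_4/0.8)\,|{\rm Im}\,\Pi_{de}|^{1/2}$, barring cancellations against other sources (see also Ref.~\cite{Alt}). At the scale~\eqref{eq:MX} it reads $|{\rm Im}\,\Pi_{de}|\lesssim0.025$.

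For Eq.~\eqref{eq:normal} we find the exact sum rule
\begin{equation}
\sum_{q,\ell}\frac{y_dy_e}{y_qy_\ell}\,{\rm Im}\,\Pi_{q\ell}
=\frac{|\Delta_d\Delta_e|}{y_sy_by_\mu y_\tau}\,\sin\phi ,
\label{eq:sumrule}
\end{equation}
whose left side is dominated by $\Pi_{de}$. For $a$ and $a'$ within a factor of two of each other, it implies (Appendix~\ref{app:unique})
\begin{equation}
|\sin\phi|\lesssim0.04 .
\label{eq:phi}
\end{equation}
The ratio $\Delta_d/\Delta_e$ must therefore be nearly real. At given $a/a'$ only finitely many real solutions exist, and they are listed in Table~\ref{tab:sol}.

\begin{table*}[t]
\caption{\label{tab:sol}All real hierarchical solutions for $a=a'$ and central inputs, in units of $y_b$. Each has a transposed partner, with $b\leftrightarrow c$ and $C_{23}\leftrightarrow C_{32}$, and the same conversion rate. The $|V_{cb}|$ columns give the low-energy value generated by the down sector alone. Rates are for $M_X=4.6\times10^6$~GeV.}
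\begin{ruledtabular}
\begin{tabular}{lccccccc}
$(C_{22},C_{23},C_{32})$&$\phi$&$e$&$b$&$c$&$|V_{cb}|$&$|V_{cb}|$, transposed&${\rm CR}_{\rm Al}/10^{-16}$\\
\hline
$(1,-3,-3)$, 23 theory&$0$&$-0.0131$&$0.0470$&$0.1279$&$\mathbf{0.042}$&$0.12$&$1.9$\\
$(-3,-3,-3)$, 123 theory~\cite{HMM}&$\pi$&$0.0200$&$0.0062$&$0.1346$&$0.008$&$0.13$&$5.7$\\
$(1,1,-3)$&$0$&$0.0315$&$0.0882$&$0.1362$&$0.086$&$0.13$&$1.9$\\
$(1,1,-3)$&$\pi$&$0.0026$&$0.1580$&$0.1362$&$0.147$&$0.13$&$5.7$
\end{tabular}
\end{ruledtabular}
\end{table*}

\begin{center}\textit{Third-family mixing}\end{center}

A prediction of $V_{cb}$ requires information on the up sector. We take the left-handed top quark to be the third basis state of Eq.~\eqref{eq:normal}; a symmetry will enforce this below. The $33$ elements of $Y_dY_d^\dagger$ and of its inverse then give
\begin{equation}
\sum_q y_q^2|V_{tq}|^2=c^2+d^2,\quad
\sum_q\frac{|V_{tq}|^2}{y_q^2}=\frac{a'^2+b^2}{a'^2d^2}.
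\label{eq:row}
\end{equation}
With the measured CKM matrix, these identities force $0.03\leq b\leq0.05$ and keep $a/a'$ within a factor of two of unity. The mixed assignments cannot reach this range of $b$ for any phase. The assignment $(-3,-3,-3)$ reaches it only for $|\sin\phi|>0.6$, in conflict with Eq.~\eqref{eq:phi}. Exactly one possibility survives (Appendix~\ref{app:unique}):
\begin{equation}
{\cal Y}\sim\begin{pmatrix}0&\mathbf 1&0\\ \mathbf 1&\mathbf 1&\mathbf{15}\\0&\mathbf{15}&\mathbf 1\end{pmatrix},
\qquad \phi\simeq0,\quad b<c .
\label{eq:23}
\end{equation}
We call it the ``23 theory''.

Off-diagonal $B-L$ entries have a long history in $SO(10)$~\cite{AB,BPW}. Albright and Barr noted that, taken alone, they give a factor of $9$ in the second generation where $3$ is wanted~\cite{AB}. Here a singlet $22$ entry dilutes that factor. The same two adjoint entries then raise both $y_\tau$ above $y_b$ and $y_\mu$ above $y_s$:
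\begin{equation}
b^2+c^2=N,\qquad bc=P\equiv\tfrac18\big(|\Delta_e|-|\Delta_d|\big).
\end{equation}
Hence the masses determine each of them,
\begin{equation}
b,\,c=\tfrac12\left(\sqrt{N+2P}\mp\sqrt{N-2P}\right).
\label{eq:closed}
\end{equation}
The measured $|V_{td}/V_{ts}|=0.206$~\cite{AHS} sets $a/a'=0.78$. Equation~\eqref{eq:row} then gives $\sqrt{1-|V_{tb}|^2}=0.0450$ at $M_X$; taking $a=a'$ instead changes this by less than $0.1\%$. At low energies,
\begin{equation}
|V_{cb}|=0.0420\pm0.0026\pm0.0014 ,
\label{eq:Vcb}
\end{equation}
to be compared with the global-fit value $0.0419\pm0.0004$~\cite{AHS}. The first error comes from the quark masses. The second is an estimate of the residual thresholds discussed next. The data have selected one of the eight discrete solutions of Table~\ref{tab:sol}, but no continuous parameter has been fitted to $|V_{cb}|$.

\head{UV Completion}
Consider $SU(4)_C\times SU(2)_L\times U(1)_R$~\cite{Smirnov,FW}, with fermions $F_i\sim(4,2,0)$, $D_i\sim(\bar4,1,\frac12)$ and $U_i\sim(\bar4,1,-\frac12)$. Abelian symmetries are a standard way to impose texture zeros~\cite{GJLT} and to isolate the top quark~\cite{BGL}. Here a single $U(1)_F$ does both. We assign the charges
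\begin{equation}
F_i,\,D_i:\ (-1,1,0),\qquad U_i:\ (-3,-3,-4).
\end{equation}
The electroweak scalars are an adjoint $\Phi\sim(15,2,\frac12)$ of charge $1$, and three singlets $H_0,H_2,H_4\sim(1,2,\frac12)$ labeled by their charges. The most general renormalizable couplings among these fields are
\begin{align}
{\cal L}_Y={}&H_0^\dagger\left(\lambda_{12}F_1D_2+\lambda_{21}F_2D_1+\lambda_{33}F_3D_3\right)\nonumber\\
&+\Phi^\dagger\left(\lambda_{23}F_2D_3+\lambda_{32}F_3D_2\right)+\lambda_{22}H_2^\dagger F_2D_2\nonumber\\
&+\sum_{j=1,2}\left(\kappa_{1j}H_4F_1+\kappa_{2j}H_2F_2\right)U_j\nonumber\\
&+\lambda_tH_4F_3U_3+{\rm h.c.}
\label{eq:model}
\end{align}
This is the texture~\eqref{eq:23}, with a block-diagonal $Y_u$. The light block of $Y_u$ is arbitrary. It accommodates $m_u$, $m_c$ and the two remaining CKM parameters, including CP violation. The symmetry does not explain why $\phi$ is small; one may take the $\lambda_{ij}$ and the vacuum to be real and place the CKM phase in $\kappa_{ij}$.

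The gauge group is broken by $\chi\sim(4,1,\frac12)$, and neutrino masses arise from an inverse seesaw~\cite{Volkas,FW}. We break $U(1)_F$ softly, through $H_i^\dagger H_j$ and $H_i^\dagger{\rm Tr}(\Sigma\Phi)$, where $\Sigma\sim(15,1,0)$ is neutral and has a small vacuum expectation value (vev). Soft terms generate no Yukawa counterterms, so the texture is stable under renormalization. One doublet, mostly $H_4$, is light. The other new states lie near $M_X$.

The large scalar thresholds identified in Refs.~\cite{Volkas,HMM} are absent. The leptoquark loops need a coupling of $\Phi$ to $U_i$, which is forbidden. The $y_t/y_b$ enhancement of the charged-scalar loop is absent because no doublet couples to both $F_3U_3$ and $F_3D_j$. What remains is a correction $\epsilon_3$ to $R_3$ of order $y_t^2/16\pi^2\simeq0.3\%$ (Appendix~\ref{app:thr}). The response of the prediction is
\begin{equation}
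\delta\ln|V_{cb}|\simeq-2.5\,\delta\ln\frac{y_d}{y_s}-5.6\,\delta\ln\frac{y_s}{y_b}+7\,\epsilon_3 .
\label{eq:response}
\end{equation}
The second error in Eq.~\eqref{eq:Vcb} corresponds to $|\epsilon_3|\leq0.5\%$. It is an estimate for a spectrum without large splittings.

\head{Phenomenological Implications}
The same solution fixes the leptoquark couplings. With rows $(d,s)$ and columns $(e,\mu)$,
\begin{align}
V^L&=\begin{pmatrix}0.991&-0.131\\0.134&0.978\end{pmatrix},\nonumber\\
V^R&=\begin{pmatrix}0.983&0.142\\-0.181&0.872\end{pmatrix}.
\label{eq:VLR}
\end{align}
To compare directly with HMM, we keep only vector-leptoquark exchange with down quarks and use the nuclear inputs of Ref.~\cite{KKO}. The conversion rate in aluminum, normalized to muon capture, is then (Appendix~\ref{app:conv})
\begin{equation}
{\rm CR}_{\rm Al}=1.9\times10^{-16}\left(\frac{4.6\times10^6~{\rm GeV}}{M_X}\right)^4 .
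\label{eq:CR}
\end{equation}
Over the $68\%$ range of $M_X$ it varies between $0.7\times10^{-16}$ and $5\times10^{-16}$. This whole interval lies above the projected $90\%$ C.L.\ sensitivity of Mu2e and COMET Phase~II, about $6\times10^{-17}$~\cite{HMM,Mu2eII}. The 12 theory gives $6\times10^{-18}$ at its central scale. We also find ${\rm Br}(K_L\to\mu^\pm e^\mp)\simeq3\times10^{-13}$, well below the limit $4.7\times10^{-12}$~\cite{BNL}.

The other hierarchical textures cannot hide the signal either. The entries $a$ and $a'$ are common to quarks and leptons, while $y_\mu\simeq3y_s$. The lepton $1$--$2$ rotations are therefore too small to cancel the quark ones. Reducing the left-handed rotation does not help, because $aa'$ is fixed and the right-handed rotation grows. Appendix~\ref{app:conv} turns this observation into the bound
\begin{equation}
{\rm CR}_{\rm Al}\gtrsim8\times10^{-17}\left(\frac{4.6\times10^6~{\rm GeV}}{M_X}\right)^4 .
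\label{eq:floor}
\end{equation}
It holds for any Clebsch assignment, any phase, any $a/a'$ and any up sector. Mu2e thus reaches the entire hierarchical class at the central scale. Mu2e-II, at $6\times10^{-18}$~\cite{Mu2eII}, would cover it up to $M_X\simeq8.6\times10^6$~GeV. Scalar nucleon matrix elements based on the sigma term are larger than those used here~\cite{HMM} and would raise these rates by a factor of two to three.

\head{Outlook}
The scale found by HMM for their 123 theory is shared by every texture whose determinant fixes a low scale. Among the hierarchical ones, a single texture also accounts for $V_{cb}$ from the down sector. Compared with the 12 theory it needs no adjusted loop correction and no symmetric Yukawa matrices. Its up-sector alignment follows from a symmetry, and it can be tested by experiments already under construction.

These gains have a cost. The relation $y_\mu\simeq3y_s$ is now a weighted average of the factors $1$ and $9$, tied to $V_{cb}$, and is no longer a single Clebsch coefficient. The error on $|V_{cb}|$ is also somewhat larger than in the 12 theory, because of the strong dependence on $m_b/m_s$. Our uniqueness statement and the bound~\eqref{eq:floor} do not cover solutions with $d\leq y_b/2$, textures whose determinant ratio depends on their entries, or theories with large scalar thresholds.

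The dependence on $m_b/m_s$ offers a sharp test. With the measured $|V_{cb}|$ as input and a $1\%$ error on $m_d/m_s$~\cite{AHS}, Eq.~\eqref{eq:response} gives
\begin{equation}
m_b/m_s=53.2\pm0.4 ,
\end{equation}
including the threshold estimate. The lattice result $53.94(12)$~\cite{FNAL} is nearly two standard deviations higher, and would correspond to $|V_{cb}|\simeq0.046$. The recent value $m_c/m_s=11.666(61)$~\cite{ETMC}, combined with $m_b/m_c=4.578(8)$~\cite{FNAL}, gives $53.4(3)$, in good agreement. Lattice QCD and $\mu\to e$ conversion can therefore test the theory independently in the coming years.

\clearpage
\onecolumngrid
\begin{center}\textbf{\large Supplementary Material}\end{center}
\setcounter{equation}{0}
\setcounter{secnumdepth}{2}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}

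\section{Classification of the textures}
\label{app:class}

Here we derive Eqs.~\eqref{eq:quant} and~\eqref{eq:normal}. We consider only textures whose determinant does not vanish identically.

A term of $\det Y_d$ with $n$ adjoint entries appears in $\det Y_e$ multiplied by $(-3)^n$. If all terms have the same $n$, the modulus of the determinant ratio is $3^n$. Conversely, sending to zero all entries outside a chosen term drives this modulus to the value $3^n$ of that term. A constant ratio therefore requires a common $n$.

In the SM, at one loop,
\begin{equation}
\frac{d\ln(R_1R_2R_3)}{d\ln\mu}=\frac{24g_3^2-6g_1^2+\frac32y_t^2}{16\pi^2},
\end{equation}
with $g_1$ in $SU(5)$ normalization. At the scale~\eqref{eq:MX}, where $g_3^2\simeq0.60$, $g_1^2\simeq0.24$ and $y_t\simeq0.65$, the slope is $0.086$. Two-loop QCD adds $0.005$, and the slope decreases at higher scales. Raising the product by a factor of $3$ thus takes more than $10\ln3$ units of $\ln\mu$, which places any $n\geq1$ solution above $10^{11}$~GeV.

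For $n=0$ we use the standard block-triangular decomposition of a sparse matrix~\cite{DM}. Permute the columns so that the diagonal is a nonzero term of the determinant; its entries are then singlets. Draw an arrow $i\to j$ for each nonzero off-diagonal entry $Y_{ij}$. Any directed cycle, completed with diagonal entries, is a term of the determinant, so no adjoint entry lies on a cycle. Group together the indices that can be reached from one another, and order the groups along the arrows. The matrix becomes block upper triangular, with no adjoint entry inside a diagonal block. There are three cases.
\begin{itemize}
\item With one block, $Y_e=Y_d$, which the masses exclude.
\item With three blocks, the matrix is triangular with a singlet diagonal.
\item With two blocks, one is $2\times2$. If it comes first, a unitary rotation of the first two columns makes it triangular. If it comes last, a rotation of the last two rows does so. In both cases the rotation acts only on that block and on zeros. It is the same for quarks and leptons, and every entry remains a pure singlet or a pure adjoint.
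\end{itemize}
We obtain an upper triangular matrix $T$ with singlet diagonal. Reordering rows and columns gives Eq.~\eqref{eq:normal}, with $(a',d,a)=(T_{11},T_{22},T_{33})$ and $(b,c,e)=(T_{12},T_{23},T_{13})$. The five entries other than $e$ link the three rows and three columns without forming a loop, so their phases can be removed.

\section{Threshold corrections}
\label{app:thr}

\subsection{Gauge bosons}

The exact treatment requires that the gauge threshold quoted in Ref.~\cite{HMM} apply equally to singlet and adjoint entries. We check this for the gauge group of Eq.~\eqref{eq:model}.

In Feynman gauge and $4-2\varepsilon$ dimensions, the self-energy from a heavy vector of mass $M$ is proportional to
\begin{equation}
\int_0^1dx\,\big[(4-2\varepsilon)M_{f'}-(2-2\varepsilon)\,x\,\gamma\!\cdot\!p\big]\Big(\frac1\varepsilon+L-\ln x\Big),\qquad L=\ln\frac{\mu^2}{M^2},
\end{equation}
where $M_{f'}$ is the mass matrix of the internal fermion. Goldstone exchange is of higher order in the electroweak vev, and tadpoles only shift the vevs. After $\overline{\rm MS}$ subtraction, $X$ exchange gives
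\begin{align}
\delta M_f&=\frac{g_4^2\,c_f}{16\pi^2}\Big[(4L_X+2)M_{f'}-(L_X-\tfrac12)M_f\Big]\nonumber\\
&=\frac{g_4^2\,c_f}{16\pi^2}\Big[(3L_X+\tfrac52)M_f+(4L_X+2)(M_{f'}-M_f)\Big],
\end{align}
with $c_d=\frac12$, $c_e=\frac32$, and $f'$ the PS partner of $f$. By Eq.~\eqref{eq:PS}, $c_d(M_e-M_d)=-2M^{15}$ and $c_e(M_d-M_e)=6M^{15}$. These are in the ratio $1:-3$, so the last term only rescales $M^{15}$. The first term multiplies each matrix as a whole.

For a neutral vector with chiral couplings $g_{L,R}$, the same integral gives $16\pi^2\,\delta M_f/M_f=g_Lg_R(3L+\frac52)-\frac12(g_L-g_R)^2(L-\frac12)$. The second term is equal for $e$ and $d$. Left-handed fermions carry no $U(1)_R$ charge, so $g_Lg_R$ summed over the $Z'$ and the hypercharge boson is $\frac38g_4^2(B-L)^2$. The lepton--quark difference of this sum is $g_4^2/3$, of which hypercharge contributes $g_1^2/3$. Altogether,
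\begin{equation}
\epsilon_g=\frac1{16\pi^2}\Big[g_4^2\,(3L_X+\tfrac52)+\tfrac13(g_4^2-g_1^2)(3L_{Z'}+\tfrac52)\Big]
\end{equation}
for every entry. As a check, $16\pi^2\,d\epsilon_g/d\ln\mu=8g_4^2-2g_1^2$ matches the SM running of the ratios. At $\mu=M_X$ the first term is the value $5g_4^2/32\pi^2$ used by HMM. For $M_{Z'}^2\simeq1.8M_X^2$, as given by $\langle\chi\rangle$, the second is $6\times10^{-4}$. It would shift $M_X$ by $2\%$, and we neglect it.

\subsection{Scalars}

We take the vevs of $H_0$, $H_2$ and $\Phi$ to be of order $0.1v$. All Yukawa couplings in Eq.~\eqref{eq:model} other than $\lambda_t$ are then at most of order $0.1$, and loops without $\lambda_t$ are negligible.

The chirality-changing charged-scalar loop contributes~\cite{Volkas,HMM}
\begin{equation}
\epsilon_3^H=-\frac{y_t}{16\pi^2y_b}\sum_\alpha B_\alpha A_\alpha\,F\!\left(\frac{m_S^2}{m_\alpha^2}\right),\qquad F(r)=\frac{r\ln r}{r-1}.
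\end{equation}
Here $B_\alpha$ and $A_\alpha$ are the couplings of the heavy doublet $\alpha$ to $F_3U_3$ and $F_3D_3$, and $m_S$ is the mass of the heavy neutral partner of the top. The sum of $B_\alpha A_\alpha$ over all doublets, including the light one, is basis independent. It vanishes in the basis of Eq.~\eqref{eq:model}. The sum over the heavy doublets is therefore $-y_ty_b$, and for a common mass $m_H$
\begin{equation}
\epsilon_3^H=\frac{y_t^2}{16\pi^2}F\!\left(\frac{m_S^2}{m_H^2}\right)\simeq0.27\%\times F\!\left(\frac{m_S^2}{m_H^2}\right).
\end{equation}
The same factor multiplies the $32$ entry. The loop of the heavy neutral fermion with the light doublet is also of order $y_t^2/16\pi^2$, and depends logarithmically on $m_S/M_X$. These sizes motivate the range $|\epsilon_3|\leq0.5\%$.

\section{Hierarchical solutions}
\label{app:sol}

\subsection{Inputs}

HMM find $(R_1,R_2,R_3)/(1+\epsilon_g)=(0.891,1.049,1.070)$ at $M_X$. We combine the last two numbers with equality of the determinants and with the lepton ratios $y_\mu/y_\tau=0.05887$ and $y_\mu/y_e=210.66$~\cite{AHS}, whose running is negligible. In units of $y_b$, the tree-level singular values are
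\begin{equation}
(y_d,y_s,y_b)=(1.0069\times10^{-3},\,0.020016,\,1),\qquad
(y_e,y_\mu,y_\tau)=(2.990\times10^{-4},\,0.062991,\,1.070).
\end{equation}
Extra digits are kept so that the arithmetic can be reproduced. The invariants are
\begin{equation}
I_1^d=1.000402,\quad N=0.018558,\quad I_2^d=4.0166\times10^{-4},\quad I_2^e=4.5429\times10^{-3},\quad aa'd=2.0154\times10^{-5}.
\end{equation}

Below $M_X$ the top Yukawa coupling rescales the third row of $Y_d$. Hence $y_s/y_b$ and the third-family mixing angles run by a common factor $\xi$. Using the values at $m_Z$ of Ref.~\cite{AHS},
\begin{equation}
\xi=\frac{(R_3/R_2)_{M_X}}{(R_3/R_2)_{m_Z}}=\frac{1.0200}{0.9567}=1.066 .
\end{equation}
Let $\sin^2\theta=1-|V_{tb}|^2$ at $M_X$. With $|V_{ub}/V_{cb}|=0.088$, the low-energy mixing is $|V_{cb}|=\sin\theta/(1.004\,\xi)$. The first identity in Eq.~\eqref{eq:row}, combined with $I_1^d$, gives
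\begin{equation}
(1-y_d^2)|V_{td}|^2+(1-y_s^2)|V_{ts}|^2=a^2+a'^2+|e|^2+b^2-y_d^2-y_s^2 .
\label{eq:theta}
\end{equation}
The left side equals $\sin^2\theta$ to $0.04\%$. The second identity in Eq.~\eqref{eq:row} is the squared norm of the third column of $Y_d^{-1}$, which is $(-b/a',0,1)/d$.

\subsection{General bounds}

Write $C=C_{23}C_{32}$. If $C=C_{22}$, no minor of $Y_e$ exceeds three times the corresponding minor of $Y_d$ in modulus, so $I_2^e\leq9I_2^d$. The measured ratio is $11.3$. This excludes $(1,1,1)$, $(-3,-3,1)$ and $(-3,1,-3)$.

For the other assignments Eq.~\eqref{eq:Delta} can be inverted, giving Eq.~\eqref{eq:bc} and
\begin{equation}
(C_{22}-C)\,ed=\Delta_e-C\Delta_d .
\label{eq:ed}
\end{equation}
Since $|\Delta_f|^2\leq I_2^f$, we have $|\Delta_d|\leq0.02005$ and $|\Delta_e|\leq0.06741$, so $|ed|\leq0.032$ in every case. For $d>1/2$ this excludes $(-3,1,1)$, which needs $|e|=\sqrt N=0.136$.

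For $(1,1,-3)$ and $(1,-3,1)$, the adjoint entry equals $\sqrt N$. Equation~\eqref{eq:bc} gives $bc\leq0.0219$, so the singlet member of the pair $b,c$ is at most $0.161$. For $(1,-3,-3)$ and $(-3,-3,-3)$, $b^2+c^2\leq N$. In all four cases $b^2+c^2\leq0.0445$. Also $a^2+a'^2\leq I_2^d/d^2$. Inserting these bounds into $I_1^d$ with $d>1/2$ gives $d^2\geq0.950$. Every hierarchical solution, real or complex, therefore obeys
\begin{equation}
d\geq0.974,\quad |e|\leq0.033,\quad b,c\leq0.161,\quad |C_{23}b|,|C_{32}c|\leq0.409,\quad a^2+a'^2\leq4.23\times10^{-4}.
\label{eq:bounds}
\end{equation}

\subsection{Real solutions}

For $a=a'$, Eq.~\eqref{eq:inv} gives $a=0.0045$, $|\Delta_d|=0.01901$ and $|\Delta_e|=0.06708$. Equation~\eqref{eq:bc} then yields the following values of $bc$:
\begin{center}
\begin{tabular}{c|ccc}
 &\ $(1,-3,-3)$\ &\ $(-3,-3,-3)$\ &\ $(1,1,-3)$ or $(1,-3,1)$\\ \hline
$\phi=0$&$0.00601$&$0.01034$&$0.01202$\\
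$\phi=\pi$&$0.01076$&$0.00084$&$0.02152$
\end{tabular}
\end{center}
In the first two columns $bc\leq N/2=0.00928$ is required, which removes one sign in each. Equation~\eqref{eq:ed} gives $e$, the value of $N$ separates $b$ from $c$, and Eq.~\eqref{eq:theta} gives the mixing. The result is Table~\ref{tab:sol}. Its second row reproduces the angles $0.009$ and $0.135$ found by HMM.

For the 23 theory with $|V_{td}/V_{ts}|=0.206$, the second identity in Eq.~\eqref{eq:row} gives $b/a'=9.2$. Then $|\Delta_d|=0.018975$, $|\Delta_e|=0.067064$ and $P=0.006011$. Equation~\eqref{eq:closed} leads to
\begin{equation}
\frac{Y_d}{y_b}=\begin{pmatrix}0&0.00399&0\\0.00510&-0.01309&0.04701\\0&0.12786&0.99077\end{pmatrix},
\label{eq:numY}
\end{equation}
which can be checked by substitution in Eq.~\eqref{eq:inv}. Equation~\eqref{eq:theta} gives $\sin\theta=0.04497$, and hence $|V_{cb}|=0.0420$.

\subsection{Uncertainty}

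Let $\delta_{ds}=\delta\ln(y_d/y_s)$, $\delta_{sb}=\delta\ln(y_s/y_b)$ and $\bar\delta=(\delta_{ds}+2\delta_{sb})/3$. We neglect the dependence of $\xi$ on $M_X$, which changes $|V_{cb}|$ by less than $1\%$ over the range~\eqref{eq:MX}. The determinant condition shifts the tree-level lepton couplings by $\delta\ln y_\tau\simeq\bar\delta-\frac23\epsilon_3$ and $\delta\ln y_\mu\simeq\bar\delta+\frac13\epsilon_3$. Linearizing about Eq.~\eqref{eq:numY},
\begin{align}
\delta N&=0.287\,\bar\delta-0.19\,\epsilon_3,&
\delta P&=0.0172\,\bar\delta-0.0026\,\delta_{sb}-0.0028\,\epsilon_3,\nonumber\\
\delta b^2&=\frac{2P\,\delta P-b^2\,\delta N}{c^2-b^2},&
\delta\sin^2\theta&\simeq\delta b^2-(3.6\,\bar\delta+1.7\,\delta_{sb})\times10^{-4}.
\end{align}
This gives Eq.~\eqref{eq:response}. The errors on $(y_d,y_s,y_b)$ at $m_Z$ are $(1.3,1.3,0.55)\%$~\cite{AHS}. Treated as independent, they give a $6\%$ error on $|V_{cb}|$.

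\section{The phase and the uniqueness of the 23 theory}
\label{app:unique}

Let $u_i$ and $v_i$ be the unit singular vectors of a Yukawa matrix, $Yv_i=y_iu_i$ and $Y^\dagger u_i=y_iv_i$. Then $V^L_{q\ell}=u_q^\dagger u_\ell$ and $V^R_{q\ell}=v_q^\dagger v_\ell$. From $Y^{-1}=\sum_iv_iu_i^\dagger/y_i$,
\begin{equation}
{\rm Tr}\big[(Y_e^{-1})^\dagger Y_d^{-1}\big]=\sum_{q,\ell}\frac{\Pi_{q\ell}}{y_qy_\ell}.
\end{equation}
The two determinants are real and equal, and $\Delta_{d,e}$ are the only minors that can be complex. The imaginary part of the left side is therefore ${\rm Im}(\Delta_d\Delta_e^*)/(\det Y_d)^2$. Multiplying by $y_dy_e$ gives Eq.~\eqref{eq:sumrule}.

By unitarity, $|\Pi_{q\ell}|$ sums to at most one along each row and column. The terms of Eq.~\eqref{eq:sumrule} other than $\Pi_{de}$ thus total at most $0.056\,(1-|\Pi_{de}|)+0.0005$. Suppose $a,a'\leq0.0064$. Then Eq.~\eqref{eq:Vde} below gives $|\Pi_{de}|\geq0.86$, and Eq.~\eqref{eq:inv} gives
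\begin{equation}
0.0187\leq|\Delta_d|\leq0.0191,\qquad 0.0669\leq|\Delta_e|\leq0.0671 .
\label{eq:Dranges}
\end{equation}
It follows that $0.92\,|\sin\phi|\leq|{\rm Im}\,\Pi_{de}|+0.009$, which is Eq.~\eqref{eq:phi}. A phase this small changes $P$ by less than $0.1\%$.

Now take any hierarchical solution with the top aligned as in Eq.~\eqref{eq:row}, and impose the measured values $\sin\theta=0.0449$ and $|V_{td}/V_{ts}|=0.206$. Equations~\eqref{eq:theta} and~\eqref{eq:bounds} give $0.030\leq b\leq0.050$. The second sum in Eq.~\eqref{eq:row} equals $87$, so $9.0\leq b/a'\leq9.2$. Hence $0.00326\leq a'\leq0.0056$, and the determinant gives $a\leq0.0064$. Equations~\eqref{eq:Dranges} and~\eqref{eq:phi} therefore apply. We go through the four remaining assignments.
\begin{itemize}
\item For $(1,-3,1)$, $b=\sqrt N=0.136$, which is too large.
\item For $(1,1,-3)$, $c=\sqrt N$ and $4bc\geq|\Delta_e|-|\Delta_d|$. Thus $b\geq0.087$, again too large.
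\item For $(-3,-3,-3)$, $c^2=N-|e|^2-b^2$ gives $0.122\leq c\leq0.137$. Then $|\Delta_e+3\Delta_d|=12bc$ lies between $0.043$ and $0.083$. This requires $-0.78<\cos\phi<0$, so $|\sin\phi|>0.6$, in conflict with Eq.~\eqref{eq:phi}.
\item For $(1,-3,-3)$, $|\Delta_e-\Delta_d|=8bc\leq0.055$ excludes $\phi\simeq\pi$. This leaves $\phi\simeq0$ with $b<c$, the 23 theory.
\end{itemize}

\section{$\mu\to e$ conversion}
\label{app:conv}

\subsection{Rates}

Inserting the tree-level leptoquark operators~\cite{HMM} into the rate formula of Ref.~\cite{KKO}, and keeping the down quark, gives
\begin{equation}
{\rm CR}=\frac{g_4^4\,m_\mu^5\,(V^{(p)}+2V^{(n)})^2}{4M_X^4\,\Gamma_{\rm capt}}\,{\cal F},\qquad
{\cal F}=|V^L_{de}|^2\,|V^L_{d\mu}-\rho V^R_{d\mu}|^2+|V^R_{de}|^2\,|V^R_{d\mu}-\rho V^L_{d\mu}|^2 .
\end{equation}
For aluminum, $V^{(p)}=0.0161$, $V^{(n)}=0.0173$ and $\Gamma_{\rm capt}=0.705\times10^6\,{\rm s}^{-1}$~\cite{KKO}. The scalar-to-vector ratio, including QCD running, is $\rho=18$~\cite{HMM}. With $g_4^2=0.60$,
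\begin{equation}
{\rm CR}_{\rm Al}=1.47\times10^{-17}\,{\cal F}\,\big(4.6\times10^6~{\rm GeV}/M_X\big)^4 .
\label{eq:CRF}
\end{equation}

From here on, numerical subscripts denote the components of a pair $(u,v)$ with singular value $\sigma$. For Eq.~\eqref{eq:normal} they satisfy
\begin{equation}
av_2=\sigma u_1,\qquad a'u_2=\sigma v_1,\qquad dv_3=\sigma u_3-cv_2,\qquad du_3=\sigma v_3-bu_2 ,
\label{eq:vec}
\end{equation}
with Clebsch factors inserted for leptons. The second row of $Yv=\sigma u$ closes the system:
\begin{equation}
\Big(e-\frac{bcd}{d^2-\sigma^2}\Big)v_2=\Big(\sigma+\frac{\sigma b^2}{d^2-\sigma^2}-\frac{a'^2}{\sigma}\Big)u_2 .
\end{equation}
For the matrix~\eqref{eq:numY} the solutions are
\begin{align}
u_d&=(0.9815,\,0.1912,\,-0.0091),& v_d&=(0.9683,\,0.2478,\,-0.0320),\nonumber\\
u_s&=(0.1914,\,-0.9806,\,0.0440),& v_s&=(-0.2498,\,0.9604,\,-0.1231),\nonumber\\
u_e&=(0.9983,\,0.0585,\,0.0083),& v_e&=(0.9968,\,0.0748,\,0.0290),\nonumber\\
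u_\mu&=(0.0590,\,-0.9912,\,-0.1186),& v_\mu&=(-0.0803,\,0.9321,\,0.3533).
\end{align}
Their overlaps give Eq.~\eqref{eq:VLR} and ${\cal F}=13.1$, and hence Eq.~\eqref{eq:CR}. The same steps give ${\cal F}=13.2$, $39.1$, $13.2$ and $38.8$ for the four rows of Table~\ref{tab:sol}.

For real couplings, the chirality-enhanced $K_L\to\mu^\pm e^\mp$ rate of Ref.~\cite{HMM}, relative to its value for $V^L=V^R=1$, is
\begin{equation}
\tfrac12\big(V^L_{d\mu}V^R_{se}+V^R_{de}V^L_{s\mu}\big)^2+(L\leftrightarrow R)=0.87 .
\end{equation}
The reference branching ratio is $1.7\times10^{-14}(10^7\,{\rm GeV}/M_X)^4$, which gives the value quoted in the text.

\subsection{Lower bound}

We now derive Eq.~\eqref{eq:floor} for an arbitrary hierarchical solution. Define $x=a'/y_s$, $z=a/y_s$ and $k=y_s/y_\mu=0.318$. Hermitian conjugation of both Yukawa matrices exchanges $a\leftrightarrow a'$ and $L\leftrightarrow R$ and leaves ${\cal F}$ unchanged, so we may take $x\geq z$. The determinant and Eq.~\eqref{eq:bounds} give
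\begin{equation}
0.0503\leq xz=\frac{y_d}{y_sd}\leq0.0517,\qquad z\leq0.228,\qquad x\leq1.03 .
\end{equation}

Let $(u,v)$ refer to the down quark and $(\tilde u,\tilde v)$ to the muon. The first row of $Y_d$ has norm $a$, so $a^2\geq y_s^2(1-|u_1|^2)$. Thus $|u_1|^2\geq1-z^2$, and similarly $|v_1|^2\geq1-x^2$. The electron obeys the same bounds with $z\to kz$ and $x\to kx$. The triangle inequality for angles then gives
\begin{equation}
|V^L_{de}|\geq\cos(\arcsin z+\arcsin kz),\qquad |V^R_{de}|\geq\cos(\arcsin x+\arcsin kx),
\label{eq:Vde}
\end{equation}
the second for $x\leq1$.

For the muon, Eq.~\eqref{eq:vec} gives $|\tilde u_1|\leq kz$ and $|\tilde v_1|\leq kx$. With Eq.~\eqref{eq:bounds}, it also shows that $m=\max(|\tilde u_3|,|\tilde v_3|)$ obeys $m\leq0.42\sqrt{1-m^2}+0.065\,m$. Hence $m\leq0.41$ and $|\tilde v_2|^2\geq0.831-k^2x^2$. Eliminating $v_3$,
\begin{equation}
V^R_{d\mu}=v_1^*\tilde v_1+v_2^*\Big(\tilde v_2-\frac cd\,\tilde v_3\Big)+\frac{y_d}{d}\,u_3^*\tilde v_3 .
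\end{equation}
The first term is at most $kx$ in modulus. The last is below $10^{-3}x$, since $|u_3|\leq z\leq x$. In the middle term $|v_2|=y_d|u_1|/a=xd\,|u_1|$ and $c|\tilde v_3|/d\leq0.068$. The left-handed overlap is treated in the same way for $x\leq0.32$, the only range in which we need it. Therefore
\begin{equation}
|V^R_{d\mu}|\geq x\,h(z,x),\qquad |V^L_{d\mu}|\geq z\,h(x,z),\qquad
h(p,q)=0.974\sqrt{1-p^2}\Big(\sqrt{0.831-k^2q^2}-0.068\Big)-0.319 .
\end{equation}

Suppose first that $x\leq0.32$. Then $|V^L_{de}|\geq0.954$, $|V^R_{de}|\geq0.909$, $h(z,x)\geq0.475$ and $h(x,z)\geq0.456$. By the inequality of arithmetic and geometric means,
\begin{equation}
S^2\equiv|V^L_{de}V^R_{d\mu}|^2+|V^R_{de}V^L_{d\mu}|^2\geq2\,(0.954)(0.909)(0.475)(0.456)\,xz\geq0.0188 .
\end{equation}
The quantity $\sqrt{\cal F}$ is the norm of a two-component amplitude. Its part proportional to $\rho$ has norm $\rho S$, and the remainder has norm at most $S/0.909$. Hence $\sqrt{\cal F}\geq(\rho-1.11)\,S\geq2.31$.

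Suppose next that $x\geq0.32$, so that $z\leq0.162$. Then $|V^L_{de}|\geq0.977$, and by unitarity $|V^L_{d\mu}|\leq0.214$. We have $h(z,x)\geq0.484$ for $x\leq0.36$ and $h(z,x)\geq0.433$ for $x\leq1.03$, so $|V^R_{d\mu}|\geq0.154$ throughout. The first term of ${\cal F}$ alone gives $\sqrt{\cal F}\geq0.977\,(0.154\rho-0.214)\geq2.49$.

In both cases $\sqrt{\cal F}\geq2.31$. Equation~\eqref{eq:CRF} then gives ${\rm CR}_{\rm Al}\geq7.8\times10^{-17}$ at the central scale, which is Eq.~\eqref{eq:floor}.

\end{document}
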